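# A polynomial kernel for Weighted Multicut In Trees, and where kernels stop

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Weighted Multicut In Trees, we are given a tree with positive integer edge weights, a set of requests and an integer $k$, and we must cut all the requests with total weight at most $k$. Bousquet, Daligault, Thomassé and Yeo asked in 2009 whether this problem has a polynomial kernel. We show that it does.

We also show that three slightly more general settings have none, unless NP ⊆ coNP/poly: weighted trees with a second bound on the number of edges, vertex deletion in chordal graphs, and graphs one vertex away from a forest. The first two bounds use a new method. For the first, we prove that no OR-composition exists, under the same assumption.

## 1. Introduction

A problem with parameter $k$ is *fixed-parameter tractable* (FPT) if it can be solved in time $f(k)n^{O(1)}$. A *kernel* is a polynomial-time reduction to an equivalent instance whose size is bounded in terms of $k$. Every decidable FPT problem has a kernel, so the real question is whether the bound can be polynomial. If the output may be an instance of any other problem, we speak of a *compression*.

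A *request* in a graph is a pair of distinct nodes. In a tree, we identify it with the path joining them. A *multicut* is a set of edges whose removal separates the two ends of every request.

> **Weighted Multicut In Trees**
>
> **Input:** A tree $T$, positive integer edge weights $w$, a set $P$ of requests, an integer $k$.
>
> **Output:** TRUE if some multicut has weight at most $k$, otherwise FALSE.

The problem is NP-complete even with unit weights [10]. For unit weights, Bousquet, Daligault, Thomassé and Yeo [4] gave a kernel with $O(k^6)$ nodes, which Chen et al. [5] improved to $O(k^3)$. Two kernelization questions on multicuts were left open in [4]: weighted trees, and general graphs.

In general graphs, Multicut is FPT [3, 14] and has no polynomial kernel unless NP ⊆ coNP/poly [6]. Its vertex deletion version in chordal graphs has a kernel polynomial in $k$ and the number of requests [15]. For weighted trees, Galby et al. [8] studied the version in which the multicut must also have at most $\ell$ edges, and proved it FPT in $\ell$. We call this version *Two-Budget Multicut*. To our knowledge, the kernel question was open for both weighted versions.

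We settle both. Weighted Multicut In Trees has a deterministic kernel with $O(k^8)$ nodes (Theorem 5). On the other hand, unless NP ⊆ coNP/poly, there is no compression of size polynomial in $k$ for:

- Two-Budget Multicut in caterpillars (Theorem 7), and hence none polynomial in $\ell$;
- unweighted Vertex Multicut in chordal graphs (Theorem 9), so the number of requests cannot be dropped from the kernel of [15];
- unweighted Multicut in graphs made of cycles sharing one vertex (Theorem 10).

Such bounds are usually proved by composition [1, 2]. An OR-composition excludes even interactive protocols in which a polynomial-time player sends $(k+\log n)^{O(1)}$ bits to an unbounded player [7]. Two-Budget Multicut in caterpillars does have such a protocol (Theorem 8), so we need another method. We know of no earlier natural problem which has such a protocol and yet no polynomial compression under this assumption. See [19] for separations between notions of kernel by artificial problems.

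Section 2 gives the kernel. Section 3 introduces the lower bound method on caterpillars, and Section 4 deals with graphs other than trees.

## 2. A polynomial kernel for weighted trees

We lower every weight above $k+1$ to $k+1$. We may assume that $P\neq\emptyset$ and $1\le k<|V(T)|$. We move each end of each request to a new leaf, called a *tip*, attached to the old end by an edge of weight $k+1$. We root $T$ at an original node $r$, and write $T_v$ for the subtree rooted at $v$. Functions on nodes or edges are extended to sets by summation.

As in [8], we start from a small set of nodes meeting all requests. Scan the nodes bottom-up, and *select* $v$ if it is the highest node of a request avoiding the nodes selected so far. The requests responsible for the selections are pairwise disjoint, since when two paths meet, the lower of their highest nodes lies on both. So the instance is false if more than $k$ nodes are selected. Otherwise, let $Z$ consist of $r$, the selected nodes and their lowest common ancestors. Then $|Z|\le 2k$, and every request meets $Z$.

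The *skeleton* is the union of the paths from $Z$ to $r$. The other edges are *outer* edges. The *foot* of a node is the closest node of the skeleton.

The *stem* of $z\in Z\setminus\{r\}$ is the upward path $z=v_0,v_1,\dots,v_m$ which stops just before the next node of $Z$. For $i\ge1$, let $Q_i$ be the set of nodes with foot $v_i$, and let $Q=Q_1\cup\dots\cup Q_m$. Since $Z$ is closed under lowest common ancestors, $T_{v_i}=T_z\cup Q_1\cup\dots\cup Q_i$. The set $Q$ is connected and avoids $Z$, so it contains no request.

Let $\mathrm{opt}(v)$ be the minimum weight needed to cut the requests contained in $T_v$. The *increment* of $v$ is
$$\delta(v)=\mathrm{opt}(v)-\sum_{c\text{ child of }v}\mathrm{opt}(c).$$
We have $\delta\ge0$ and $\mathrm{opt}(v)=\delta(T_v)$, and $\delta$ vanishes outside the skeleton. On a stem, $\delta(v_i)=\mathrm{opt}(v_i)-\mathrm{opt}(v_{i-1})$.

A *head* of $v$ is a connected set $K\subseteq T_v$ which contains $v$ and contains no request. Let $\partial K$ be the set of edges between $K$ and $T_v\setminus K$. Considering the component of $v$ after the removal of a multicut, we get
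$$\mathrm{opt}(v)=\min_{K\text{ head of }v}\ \bigl(w(\partial K)+\delta(T_v\setminus K)\bigr).\tag{1}$$

A true instance has at most $k$ nodes of positive increment, but the increments are NP-hard to compute. We compute instead an upper bound $\pi$ on $\delta$ which has small support.

**The marking.** Set $\pi=k$ on $Z$ and $\pi=0$ outside the skeleton. All skeleton nodes are initially *alive*. We process the nodes $z\in Z\setminus\{r\}$ bottom-up, skipping those with $m=0$. When $z$ is processed, $\pi$ is known on $T_z$. The network $N_z$ has node set $\{s\}\cup T_z\cup Q$ and the following arcs:

- an arc $su$ of capacity $\pi(u)$, for every alive skeleton node $u\in T_z$;
- a downward arc of capacity $w(e)$ and an upward arc of infinite capacity, for every edge $e$ of $T_z$;
- an arc $ab$ of infinite capacity, for every request with ends $a\in T_z$ and $b\in Q$;
- an upward arc of capacity $w(e)$, for every outer edge $e$ in $Q$.

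Let $f_i$ be the value of a maximum flow from $s$ to $\{v_1,\dots,v_i\}$, with $f_0=0$. We set
$$\pi(v_i)=f_i-f_{i-1}.$$
Then we take a flow of value $f_m$, and denote by $\varphi(u)$ its value on the arc $su$ (zero if there is no such arc). We *kill* every skeleton node $u\in T_z$ for which the sum of $\varphi$ along the path from $z$ to $u$ exceeds $k$.

At the end, a node $v$ is *marked* if $\pi(v)>0$, whether it is alive or not. The marked nodes split the skeleton into vertical paths, called *segments*.

The marking will reduce the skeleton. To reduce the requests, we use representative sets in the way of Kratsch and Wahlström [12]. In a tree, total positivity provides the required vectors deterministically. A set $B$ of tips is *sparse* if $|B|\le k+1$ and at most $w(e)$ tips of $B$ lie below each outer edge $e$.

**Lemma 1.** *One can compute in polynomial time a vector $x_a\in\mathbb Z^{k+1}$ for each tip $a$, so that a set of tips is sparse if and only if its vectors are linearly independent.*

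*Proof.* Shrink the skeleton to one node and put an edge of weight $k+1$ above it. For each edge $e$ having a tip below it, we define a matrix $M_e$ with $w(e)$ rows and one column per such tip. If $e$ is the edge of a tip, $M_e$ is a column of ones. Otherwise,
$$M_e=V\cdot\mathrm{diag}(M_{e_1},\dots,M_{e_q}),$$
where $e_1,\dots,e_q$ are the edges just below $e$ which lead to tips, and $V=(j^{\,i-1})_{i,j}$ is a Vandermonde matrix with $w(e)$ rows. All minors of $V$ are positive.

Let $B$ be a set of tips below $e$. If $B$ violates the bound of $e$ or of an edge below it, its columns are dependent in the matrix of that edge, hence in $M_e$. Otherwise, all minors of $M_e$ of order $|B|$ on the columns $B$ are positive. Indeed, by induction and the Cauchy–Binet formula, each is a sum of nonnegative terms, at least one of which is positive.

We take the columns of the top matrix. Each level adds polynomially many bits to the entries. ∎

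**The reduction rules.** Orient each request arbitrarily, and call $x_a\otimes x_b$ the *tensor* of the request $ab$.

- **(0) Disjoint Requests:** if more than $k$ nodes are selected, return a false instance.
- **(1) Dominated Edge:** contract simultaneously all skeleton edges $e$ whose segment has a higher edge $e'$ with $w(e')\le w(e)$.
- **(2) Dependent Request:** delete a request $ab$ if its tensor is a linear combination of tensors of other requests $a'b'$, where $a'$ has the same foot as $a$ and the foot of $b'$ lies on the path between the feet of $a$ and $b$.
- **(3) Cleaning:** delete a leaf which is not an end of a request. At a node of degree two, contract one of the two edges, keeping a lightest one.

We apply Rules (0) and (1) once, then Rule (2) as long as possible, and finally Rule (3) as long as possible. The safeness of Rule (1) rests on the next lemma, which is the core of the proof.

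**Lemma 2.** *If $\mathrm{opt}(r)\le k$, then $\delta(v)\le\pi(v)$ for every node $v$.*

*Proof.* This is clear on $Z$ and outside the skeleton. Consider the processing of $z$, assume the inequality on $T_z$, and fix $i\geq 1$. Let $K$ be a head of $v_{i-1}$ attaining the minimum in (1). Note that $w(\partial K)\le k$.

If $z\notin K$, then $K\cup Q_i\subseteq Q$ is a head of $v_i$ with the same cost, and $\delta(v_i)=0$. So assume $z\in K$.

We first check that no node of $K\cap T_z$ has been killed before this step. Suppose that such a node $u$ was killed when processing $z'$, which is then a proper descendant of $z$. The head $K$ contains the path from $z$ to $u$, hence the stem of $z'$. Let $Q'$ be the set $Q$ associated with $z'$, and let
$$Y=(K\cap T_{z'})\cup(Q'\setminus K).$$
This set contains no sink of $N_{z'}$, and it receives more than $k$ units of flow from $s$. No infinite arc leaves it, because $K$ is connected and contains no request. The arcs leaving it come from distinct edges of $\partial K$. This contradicts $w(\partial K)\le k$.

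We now work in $N_z$, and write $c(X)$ for the total capacity of the arcs leaving a set $X$. Let
$$X=\{s\}\cup(K\cap T_z)\cup(Q\setminus K).$$
As for $Y$, no infinite arc leaves $X$. We have $c(X)=w(\partial K)+\rho$, where $\rho$ is the capacity of the arcs from $s$ to $T_z\setminus K$.

Let $U\ni s$ be a minimum cut separating $s$ from $v_1,\dots,v_i$, and let $X'=X\cap U$. The set $X\cup U$ avoids $v_1,\dots,v_{i-1}$, so submodularity gives
$$c(X')\le c(X)+c(U)-c(X\cup U)\le c(X)+f_i-f_{i-1}.$$
Let $R=(K\cap T_z)\setminus X'$, and let $\beta$ be the capacity of the arcs leaving $X'$ which come from edges of $T$. No node of $R$ has been killed, so $c(X')=\beta+\rho+\pi(R)$. Therefore
$$\beta+\pi(R)\le w(\partial K)+\pi(v_i).\tag{2}$$

If $z\in R$, then (2) gives
$$\pi(v_i)\ge k-w(\partial K)\ge \mathrm{opt}(v_i)-\mathrm{opt}(v_{i-1})=\delta(v_i).$$

Assume now that $z\in X'$. No infinite arc leaves $X'$, so $X'\cap T_z$ is connected. Let $K'$ be the component of $z$ in the forest induced by
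$$(X'\cap T_z)\cup\bigl((Q_1\cup\dots\cup Q_i)\setminus X'\bigr).$$
It contains $v_0,\dots,v_i$. It contains no request of $T_z$, since $K'\cap T_z\subseteq K$. If a request has ends $a\in K'\cap T_z$ and $b\in Q$, then $b\in X'$, so $b\notin K'$. Thus $K'$ is a head of $v_i$.

Every edge of $\partial K'$ gives an arc leaving $X'$. By (1), the induction hypothesis and (2),
$$\begin{aligned}\mathrm{opt}(v_i)&\le\beta+\delta(R)+\delta(T_z\setminus K)\\&\le w(\partial K)+\pi(v_i)+\delta(T_z\setminus K)=\mathrm{opt}(v_{i-1})+\pi(v_i).\qquad∎\end{aligned}$$

**Lemma 3.** *Rules (0) to (3) are safe.*

*Proof.* Rule (0) was justified above, and Rule (3) is clear.

(1) Contraction cannot make a false instance true. Assume $\mathrm{opt}(r)\le k$. Order the edges top-down, and let $S$ be the minimum weight multicut whose characteristic vector is lexicographically largest. Suppose that $S$ contains an edge $e$ contracted because of $e'$. Let $u$ and $u'$ be the lower ends of $e$ and $e'$.

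No node of $T_{u'}\setminus T_u$ is marked, so $\mathrm{opt}(u')=\mathrm{opt}(u)$ by Lemma 2. The edges of $S$ in $T_{u'}$ weigh at least $w(e)+\mathrm{opt}(u)$. Replace them by $e'$ and an optimal multicut of $T_{u'}$. The result is a multicut. It is lighter than $S$ if $e'\in S$, and otherwise it is no heavier and lexicographically larger. Both are impossible, so $S$ survives the contraction.

(2) Let $S$ be a multicut of weight at most $k$ for the requests other than $ab$. A request using an edge below an outer edge $e$ also uses $e$. So if the edges of $S$ strictly below $e$ weigh at least $w(e)$, we can replace them by $e$. We may thus assume that they weigh less than $w(e)$, for every outer edge $e$.

Call a tip *detached* if $S$ separates it from its foot. Let $\Sigma$ be the span of the vectors of the detached tips, and let $B$ be a set of detached tips giving a basis of $\Sigma$. We claim that $x_t\notin\Sigma$ for every tip $t$ which is not detached.

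Each tip of $B$ lies below an outer edge of $S$, and $B$ is sparse, so $|B|\le k$. If $e$ is an outer edge above $t$, each tip of $B$ below $e$ lies below an edge of $S$ strictly below $e$. There are thus fewer than $w(e)$ such tips. Hence $B\cup\{t\}$ is sparse, which proves the claim.

Suppose that $S$ does not cut $ab$. Then $a$ and $b$ are not detached, and $S$ avoids the path between their feet. So each request $a'b'$ of the rule has a detached end. Choose linear forms $\lambda,\mu$ vanishing on $\Sigma$, with $\lambda(x_a)\ne0$ and $\mu(x_b)\ne0$. Then $\lambda\otimes\mu$ vanishes on the tensors of all the requests $a'b'$ but not on the tensor of $ab$, a contradiction. ∎

**Lemma 4.** *The reduction takes polynomial time.*

*Proof.* The marking needs one maximum flow per stem node, and its capacities are polynomial by Claim 1 below. Rule (2) is tested by Gaussian elimination. Each application of Rule (2) or (3) removes a request or a node. ∎

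**Theorem 5.** *Weighted Multicut In Trees has a kernel with $O(k^8)$ nodes and requests, with weights at most $k+1$ and the same parameter $k$.*

The theorem follows from two claims.

**Claim 1.** *The sum of $\pi$ over all nodes is at most $8k^4$.*

*Proof.* During the marking, let $A$ be the sum of $\pi$ over the alive nodes on which it is already defined. Initially $A=k|Z|$. Processing $z$ adds $f_m=\varphi(T_z)$ to $A$, and subtracts $\pi(u)\ge\varphi(u)$ for each newly killed node $u$. So $A$ grows by at most the sum of $\varphi$ over the survivors in $T_z$.

The skeleton of $T_z$ is covered by at most $|Z|$ paths starting at $z$. On each of them, the survivors carry at most $k$ units of $\varphi$. Hence $A$ grows by at most $k|Z|$ per step, and $A\le k|Z|^2$ throughout.

At each step, $f_m$ is at most the current value of $A$. The sum of $\pi$ is therefore at most $k|Z|^3\le 8k^4$. ∎

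**Claim 2.** *After Rule (2), there are $O(k^8)$ requests.*

*Proof.* As $\pi$ is integral, there are $O(k^4)$ segments. Rule (1) leaves at most $k+1$ edges in each, since their weights are distinct. So the skeleton has $O(k^5)$ nodes.

Fix a skeleton node $u$ and a node $z\in Z$. Consider the requests $ab$ such that $a$ has foot $u$ and $b$ has its foot on the path from $u$ to $z$. Their tensors are independent: in a dependency, Rule (2) would apply to a request whose second foot is farthest from $u$. So there are at most $(k+1)^2$ of them. Every request is counted for some pair $(u,z)$, and there are $O(k^6)$ pairs. ∎

After Rule (3), every leaf is an end of a request and no node has degree two. The tree thus has $O(k^8)$ nodes, and Theorem 5 is proved. ∎

## 3. A lower bound for caterpillars

The idea is to encode a long table, together with an index which is hard to compute. A compression cannot retain the whole table, so it must reveal something about the index.

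We consider circuits $C$ which accept or reject their input and also output an integer. The size of a circuit counts its gates, inputs and outputs. We call $C$ *unique* if it accepts exactly one input, and we then write $h(C)$ for its output on that input.

A parameterized problem *simulates lookups* if, for every constant $c$, there are a polynomial $N=N(n)$ and an algorithm running in time polynomial in $n$ with the following behaviour for large $n$. Given a circuit $C$ of size at most $n$ and a *table* $D\subseteq\{0,\dots,N-1\}$, it outputs an instance whose parameter satisfies $(k+n)^c\le N$. If $C$ is unique and $h(C)<N$, this instance is true if and only if $h(C)\in D$.

The next proof prunes a list of prefixes, as in the work on sparse sets and membership comparable sets [16, 17]. It is also inspired by the links of private information retrieval with compression [11] and with NP-hardness [13].

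**Lemma 6.** *If a problem simulates lookups and has a polynomial compression, then NP ⊆ coNP/poly.*

*Proof.* Let $F(C,D)$ be the compression of the instance built from $C$ and $D$, and let $R=N^{1/8}$. We take $c$ so large that $n\le R$ and that $F(C,\cdot)$ takes at most $2^R$ values.

A *refutation* of an index $i$ for $C$ is a pair of tables $D,D'$ which differ at $i$ and satisfy $F(C,D)=F(C,D')$. It can be checked in polynomial time. If $C$ is unique and $h(C)<N$, then $h(C)$ has no refutation. Moreover, for any $C$, at most $R$ indices have no refutation, since $F(C,D)$ determines $D$ on these indices.

Let $\psi$ be a formula on $v$ variables. Let $C_{j,q}$ accept the satisfying assignments of $\psi$ and output their first $j$ bits, read as an integer modulo $q$. Choose $n\ge v$, polynomial in $|\psi|$, bounding the sizes of all these circuits. This can be done independently of $N$, as a modulus above $2^v$ has no effect.

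The following nondeterministic algorithm maintains a list of at most $R$ prefixes of assignments, starting from the empty prefix. For $j=1,\dots,v$:

1. Extend each prefix by one bit, in both ways.
2. Find a prime $q\le N$ modulo which the prefixes are distinct. It exists for large $n$, because the product of their differences has at most $2R^2v\le2R^3$ prime factors, while $N=R^8$.
3. Guess refutations for $C_{j,q}$ of the residues of all but at most $R$ prefixes, and discard the refuted prefixes. Reject if a guess is invalid.

Finally, accept if no assignment in the list satisfies $\psi$.

Valid guesses always exist, so an unsatisfiable formula has an accepting run. If $\psi$ has exactly one satisfying assignment, its prefixes are never discarded, and every run rejects.

Valiant and Vazirani [18] give a randomized polynomial-time map which keeps unsatisfiable formulas unsatisfiable, and makes a satisfiable formula uniquely satisfiable with inverse polynomial probability. By a union bound, for each length there are polynomially many random strings such that each satisfiable formula of that length becomes uniquely satisfiable under one of them. Take these strings as advice, and accept if the above algorithm accepts all the images. This puts unsatisfiability in NP/poly. ∎

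Our constructions are made of *legs*. A leg is a path $u_0\dots u_t$ from its *start* $u_0$ to its *end* $u_t$, together with the request $u_0u_t$. Its *position* $x$ is the edge $u_xu_{x+1}$.

Suppose that a leg cut at $x$ ends where a leg cut at $y$ starts. A request from $u_{a+1}$ in the first to $u_b$ in the second forbids exactly the pairs with $x\le a$ and $y\ge b$. So requests can impose any satisfiable condition on $(x,y)$ which is preserved by increasing $x$ or decreasing $y$. Likewise, if two legs have the same end, requests can impose any satisfiable condition which is preserved by increasing either position. When a leg is cut several times, conditions at its start concern its first cut, and conditions at its end concern its last cut.

A *caterpillar* is a path, its *spine*, with leaves attached to it.

**Theorem 7.** *Two-Budget Multicut in caterpillars has no compression of size polynomial in $k$, unless NP ⊆ coNP/poly.*

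*Proof.* We show that the problem simulates lookups. Fix a constant $d$. We take $N=m^d$, with $m$ defined below, and write $h=h(C)$ as $h_1\dots h_d$ in base $m$. Call $m+1+h_j$ and $2m-h_j$ the $j$-th *left digit* and *right digit*. They lie in $[m+1,2m]$ and sum to $3m+1$.

The statement that $C$ accepts an input with a prescribed left or right digit has a verifying circuit of size polynomial in $n$, whatever $m$ and $d$ are. We reduce it to the existence of a $q$-clique in a graph with $\mu$ edges. By adding universal vertices and then isolated edges, we can take for $q\ge4$ and $\mu\ge n+\binom q2$ fixed polynomials in $n$. Set
$$\alpha=q+\mu-\tbinom q2,\qquad\beta=(\mu+1)q+\mu-\tbinom q2,\qquad m=(\beta+1)^{2d}.$$

The *gadget* of scale $\sigma$ for such a graph has $\sigma$ leaves of weight $\mu+1$ per vertex, all attached to one spine node, and $\sigma$ leaves of weight 1 per edge, all attached to another. Each leaf of a vertex has a request to each leaf of each incident edge. The gadget is *active* if the spine is not cut between the two nodes.

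**Claim 3.** *If the graph has a $q$-clique, the requests of the gadget can be cut by $\sigma\alpha$ leaf edges of total weight $\sigma\beta$. Conversely, suppose they are cut by fewer than $\sigma(\alpha+1)$ leaf edges, of total weight less than $\sigma(\beta+1)$. Then the graph has a $q$-clique, and these edges number at least $\sigma\alpha$ and weigh at least $\sigma\beta$.*

*Proof.* Given a clique, cut the leaves of its vertices and those of the edges outside it.

Conversely, let $U$ be the set of vertices whose leaves are all cut, and let $e(U)$ be the number of edges inside $U$. Every other edge has all its leaves cut. Hence
$$|U|+\mu-e(U)\le\alpha\quad\text{and}\quad(\mu+1)|U|+\mu-e(U)\le\beta.$$
The second inequality gives $|U|\le q$. Since $u-\binom u2>q-\binom q2$ for $0\le u<q$, the first forces $U$ to be a $q$-clique. Both inequalities are then tight. ∎

Let $B=2m+1$ and $U_j=B^{d-j}$. All legs have $B^d$ positions, each of weight $m$. The spine has a left half and a right half. Each half begins with a leg which a request forces to be cut at position 0. It continues with legs $(j,a)$, for $j=1,\dots,d$ and, for each $j$, for $a=2m,2m-1,\dots,m+1$.

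The legs with first index $j$ form *phase* $2j-1$ on the left and phase $2j$ on the right. Phase $i$ has scale $\sigma_i=(\beta+1)^{2d-i}$. Thus
$$\beta\sum_{i'>i}\sigma_{i'}=\sigma_i-1\quad\text{and}\quad\beta\sum_i\sigma_i=m-1.\tag{3}$$

Let $y$ be the cut position of leg $(j,a)$, and $x$ that of the preceding leg. We impose
$$y\le\max(x,\ \bar x+aU_j),$$
where $\bar x$ is $x$ rounded down to a multiple of $BU_j$.

For each multiple $p<B^d$ of $BU_j$, we add a gadget, at the scale of the phase, for the statement that the $j$-th digit of this side is $a$. We attach it to the node $u_{p+aU_j}$ of the preceding leg and to the node $u_{p+1}$ of leg $(j,a)$. It is active exactly when $x<p+aU_j$ and $y>p$. We say that the leg *advances* if $y>x$. In that case, the gadget with $p=\bar x$ is active.

The last legs of the two halves have the same end. Let $H(h)=\sum_j(m+1+h_j)U_j$ and $S=(3m+1)\sum_jU_j$. Note that $H$ is injective. On the last positions $x$ (left) and $x'$ (right), we impose
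$$x+x'>S,\quad\text{or}\quad x+x'=S\text{ and }x\in H(D).\tag{4}$$
With $L=2(dm+1)$ the number of legs, the budgets are
$$\ell=L+\alpha\sum_i\sigma_i\quad\text{and}\quad k=Lm+\beta\sum_i\sigma_i.$$

Suppose that $C$ is unique and $h\in D$. In each phase, increase the position by $aU_j$ at the leg whose $a$ is the true digit, and keep it unchanged at the other legs. As $a$ decreases along a phase, exactly one gadget per phase is active, and its graph has a $q$-clique. The last positions are $H(h)$ and $S-H(h)$. By Claim 3, the instance is true.

Conversely, suppose that $C$ is unique and $h<N$, and take a solution. By (3), each leg is cut exactly once. Let $a_i$ be the largest $a$ of an advancing leg of phase $i$, or 0 if there is none. By induction along each half, the position at the end of its $j$-th phase is at most $\sum_{j'\le j}a_{2j'-1}U_{j'}$ on the left, and at most $\sum_{j'\le j}a_{2j'}U_{j'}$ on the right.

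We show by induction that each $a_i$ is the true digit, and that the gadgets of phase $i$ use at least $\sigma_i\alpha$ edges and weight at least $\sigma_i\beta$. Assume this for the phases before $2j-1$. By (4),
$$\sum_{j'\ge j}(a_{2j'-1}+a_{2j'}-3m-1)\,U_{j'}\ge0.$$
The terms with $j'>j$ sum to less than $U_j$. So $a_{2j-1}+a_{2j}\ge3m+1$, and both numbers are nonzero.

For $i=2j-1$, the remaining budgets are less than $\sigma_i(\alpha+1)$ and $\sigma_i(\beta+1)$, by (3) and $\alpha\le\beta$. Claim 3, applied to the active gadget of leg $(j,a_i)$, proves the statement for phase $i$. The same argument then applies to $i=2j$.

Hence $x\le H(h)$ and $x'\le S-H(h)$, and (4) gives $h\in D$.

Finally, $k+n=O(dm^2)$, while $N=m^d$ and $d$ is arbitrary. Lemma 6 applies. ∎

In an *oracle communication protocol* [7], a polynomial-time player holding the input interacts with an unbounded player who does not see it. The *cost* is the number of bits sent by the first player.

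**Theorem 8.** *Two-Budget Multicut in caterpillars with $n$ nodes has a protocol of cost $k^{O(1)}\log n$. Consequently, no NP-hard problem OR-cross-composes into it, unless NP ⊆ coNP/poly.*

*Proof.* We may assume $\ell\le k$, and lower every weight above $k+1$ to $k+1$. A *prefix* is either $T$ or the left component $T^e$ of $T-e$, for a spine edge $e$. It is *$(j,\omega)$-feasible* if the requests it contains can be cut by at most $j$ edges of total weight at most $\omega$.

For $j,\omega,\omega'\le k$, let $e(j,\omega,\omega')$ be the rightmost spine edge of weight $\omega'$ whose prefix is $(j,\omega)$-feasible, if there is one. Let $F_j$ be the set of these edges with first argument less than $j$. Then $|F_j|=O(k^3)$.

We claim that a $(j,\omega)$-feasible prefix $T'$ has a solution whose spine edges all lie in $F_j$. Take a solution $S$ using some spine edge, and let $e$ be its last one. Suppose that $S$ has $j'<j$ edges in $T^e$, of weight $\omega_1$. The edge $e'=e(j',\omega_1,w(e))$ is $e$ or lies to its right. By induction, $T^{e'}$ has a $(j',\omega_1)$-solution $S'$ with spine edges in $F_{j'}$. If $e'$ is not in $T'$, restrict $S'$ to $T'$. Otherwise, add to $S'$ the edge $e'$ and the edges of $S$ to the right of $e'$. This proves the claim.

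Once $F_j$ is known, a test of $(j,\omega)$-feasibility can be compressed. Contract the spine edges outside $F_j$, and sort the requests into $O(k^6)$ groups according to their spine subpaths. Within a group, a request is described by a set of at most two leaf edges. By the sunflower lemma, we can find $O(k^2)$ of these sets having the same hitting sets of size at most $k$ as the whole group. Keeping only these requests and their edges gives a question of size $k^{O(1)}$.

The first player computes $F_1,\dots,F_\ell$ in turn by binary search, and then tests $T$. This takes $O(k^3\log n)$ questions.

An OR-cross-composition would now give a protocol of cost $(s+\log t)^{O(1)}$ for the OR of $t$ instances of size $s$ of an NP-hard problem. This cost is at most $t$ when $t$ is a large enough polynomial in $s$. By the complementary witness lemma [7], cost $O(t\log t)$ for a polynomially bounded $t$ implies NP ⊆ coNP/poly. ∎

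## 4. Beyond Trees

In Vertex Multicut, we delete at most $k$ vertices so that no component contains both ends of a request. The next theorem holds whether or not ends of requests may be deleted.

**Theorem 9.** *Vertex Multicut in chordal graphs has no polynomial compression, unless NP ⊆ coNP/poly.*

*Proof.* We use a tree with requests and a multiset of subpaths, called *sticks*. We must choose at most $k$ sticks so as to cut all requests, an edge being cut when all sticks containing it are chosen. Weighted Multicut In Trees is the case where every stick is a single edge.

Take the intersection graph of the sticks and of $k+1$ copies of each node, and extend the requests to all copies. This graph is chordal, being an intersection graph of subtrees of a tree. Deleting $k$ vertices leaves a copy of every node, and two such copies remain connected exactly when no edge between their nodes is cut. So it suffices to simulate lookups with sticks.

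Let $M$ be a large integer, fixed at the end. A leaf edge of weight $\lambda$ has $\lambda$ private sticks. A position of a leg normally has $M$ private sticks. However, a leg may have disjoint *jump intervals* of positions, with a *cost* $\gamma<M$. A position in such an interval has $\gamma$ private sticks, and $M-\gamma$ further sticks run along the whole interval.

Cutting one position takes $M$ sticks. Cutting two positions of the same interval, which we call a *jump*, takes $M+\gamma$. Cutting any other two positions takes $2M$.

A multicut is *regular* if each leg is cut once or by a jump. Its *excess* is the total cost of its jumps plus the weight of its leaf edges. In our construction, every request using a leg passes through its start or its end. Hence only the first and last cuts of a leg matter. It follows that with $L$ legs and a budget below $(L+1)M$, we need only consider regular multicuts.

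A *device* is a tree with a distinguished last leg, whose end is the root. Let $g(y)$ be the least excess of a regular multicut whose last cut on this leg is $y$. The device *signals $p$ with strength $\lambda$* if
$$g(y)=g_0\ \text{ for }y\le p,\qquad g(y)\ge g_0+\lambda\ \text{ for }y>p.$$
The *offset* $g_0$ must be computed along with the device.

Write $h=h(C)$ in base $n$. A *word* is a sequence of specified digits of $h$, each possibly complemented ($i\mapsto n-1-i$). We identify a word of length $r$ with a number in $[0,n^r)$. Fix a constant $e\ge2$. For every word of constant length $r$ and every $\lambda$, we build a device whose last leg has $n^r$ positions, and which signals the word with strength $\lambda$ whenever $C$ is unique.

*Words of length $r\le e$.* Let $p$ be the word. For $1\le a<n^r$, encode $C$ by a 3-CNF formula with a variable expressing $p\ge a$. The standard reduction to Vertex Cover [9] gives a graph $G_a$, an integer $q_a$ and a vertex $o_a$ with the following property when $C$ is unique. The minimum size of a vertex cover is $q_a$, and some cover of this size contains $o_a$ if and only if $p\ge a$.

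Take one leg. For every $a$, attach the vertices of $G_a$ to its start as leaves of weight $\lambda$, make the edges of $G_a$ requests, and add the request $o_au_a$. The leaf $o_a$ must be cut whenever $y\ge a$. Therefore
$$g(y)=\lambda\sum_aq_a+\lambda\max(0,y-p).\tag{5}$$

*Words of length $r>e$.* Write the word as $(p,j,t)$, where $j$ is one digit and $t$ has $e-1$ digits. Let $s=n^{e-1}$ and $\Lambda=(n+1)\lambda$. We take four devices:

- $A$ signals $(p,t)$ with strength $\lambda$;
- $F$ signals $(p,0)$ with strength $\Lambda$;
- $B$ signals the complement of $(p,j)$ with strength $\Lambda$;
- $E$ is the device (5) for the word $j$ and strength $\lambda$.

For $F$, we allow constant digits in words, which changes nothing in the constructions. Below, excesses are counted after subtracting the offsets of these devices, and $x_A,x_F,x_B,x_E$ denote their last cuts.

The intermediate legs have as positions the triples $(p',i,t')$ with $0\le p'<n^{r-e}$, $-1\le i<n$ and $0\le t'<s$, in lexicographic order. The first one, $Y$, starts at the common end of $A$ and $F$. If it is cut at $(p',i,t')$, we require
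$$\begin{aligned}&x_A\ge(p',t')\ \text{ and }\ x_F\ge(p',0)&&\text{if }i=-1,\\&x_A\ge(p',s-1)\ \text{ and }\ x_F\ge(p',1)&&\text{if }i\ge0.\end{aligned}$$
The least excess for cutting $Y$ is thus 0 up to $(p,-1,t)$, at least $\lambda$ beyond, and at least $\Lambda$ from $(p,0,0)$ on.

After $Y$ comes a chain of $ns$ legs, one for each pair $(i,t')$ with $i\ge0$. The first cut of each must be at most the last cut of the preceding leg. Leg $(i,t')$ has jump cost $(i+1)\lambda$. For each $p'$, it has a jump interval from $(p',-1,t')$ to $(p',i,t')$. Let $\gamma(x)$ be the least excess for which the last cut of the chain is $x$.

**Claim 4.** *We have $\gamma(x)=(j+1)\lambda$ for $(p,j,0)\le x\le(p,j,t)$, and $\gamma(x)\ge(j+2)\lambda$ for $x>(p,j,t)$.*

*Proof.* In the first range, excess $(j+1)\lambda$ is attained by one jump in leg $(j,t)$, from $(p,-1,t)$ to $x$.

Conversely, suppose that some $x\ge(p,j,0)$ is reached with excess less than $(j+2)\lambda\le\Lambda$. Then $Y$ is cut before $(p,0,0)$. Along the chain, the position increases only by jumps, and jumps preserve its first coordinate. So there is a jump with first coordinate $p$ in some leg $(i,t')$ with $(p,i,t')\ge x$. It costs $(i+1)\lambda$, whence $i=j$.

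Less than $\lambda$ remains. So there is no other jump, and $Y$ is cut at or before $(p,-1,t)$. As the jump starts at or after $(p,-1,t')$, we get $t'\le t$. Thus $x\le(p,j,t)$, and the excess is at least $(j+1)\lambda$. ∎

The chain, $B$ and $E$ all end at the start of the last leg, whose positions $y$ are the triples with $i\ge0$. We require $x\ge y$ and $x_E=n-1$. We also require $x\ge(p',i,0)$, where $(p',i)$ is the complement of $x_B$.

By (5), $E$ contributes $(n-1-j)\lambda$. Moreover, either $B$ contributes at least $\Lambda$, or $x\ge(p,j,0)$. By Claim 4, the least total excess is $n\lambda$ for $y\le(p,j,t)$, and at least $(n+1)\lambda$ for larger $y$. So the device signals $(p,j,t)$. Its offset is $n\lambda$ plus the four offsets, and can be computed without knowing $h$.

*The lookup.* Let $N=n^{e(e-1)}$. Take devices signalling $h$ and $N-1-h$ with strength 1, with offsets $g_0$ and $g_0'$, and identify their ends. On their last cuts $x$ and $x'$, impose
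$$x+x'>N-1,\quad\text{or}\quad x+x'=N-1\text{ and }x\in D.$$
Excess at most $g_0+g'_0$ is possible if and only if $h\in D$. Take $M$ larger than $g_0+g'_0$ and than all jump costs, and set $k=LM+g_0+g_0'$.

The recursion has constant size, so $L=O(n^e)$. The strength is multiplied by $n+1$ only when the word loses $e-1$ digits, so all strengths are at most $(n+1)^e$. By (5), we can take $M=O(n^{2e+c_0})$ for an absolute constant $c_0$. Hence $k=O(n^{3e+c_0})$, while $N=n^{e(e-1)}$ and $e$ is arbitrary. Lemma 6 applies. ∎

We return to edge deletion. A *flower* is a union of cycles, its *petals*, which share one vertex $z$ and are otherwise disjoint. Flowers are outerplanar, and removing $z$ leaves a union of paths.

**Theorem 10.** *Unweighted Multicut in flowers has no polynomial compression, unless NP ⊆ coNP/poly.*

*Proof.* Let $D_1,\dots,D_t$ be loopless digraphs on $\{1,\dots,n\}$, and let $q<n$. We build an instance with $k=2n+q$ which is true if and only if some $D_\tau$ has a feedback vertex set of size at most $q$. This is an OR-cross-composition from an NP-hard problem, which implies the theorem [2].

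Let $N=(t+2)n$. For each $i\le n$, take a petal $c^i_0\dots c^i_{2N-1}$ with $c^i_0=z$, and make every pair of opposite nodes a request. Each petal must be cut at least twice. If it is cut exactly twice, both of its arcs have $N$ nodes. There is then some $x_i\in[0,N-1]$ such that, for $1\le a<N$, the arc of $z$ contains $c^i_a$ exactly when $x_i\ge a$, and contains $c^i_{N+a}$ exactly when $x_i<a$.

For two such petals, the request $c^i_ac^j_{N+b}$ expresses $x_i\ge a\Rightarrow x_j\ge b$. We add requests expressing:

- $n\le x_i<(t+1)n$, by the requests $zc^i_{N+n}$ and $zc^i_{(t+1)n}$;
- $x_i\ge\tau n\Rightarrow x_j\ge\tau n$, for all $i\ne j$ and $1\le\tau\le t$;
- $x_i\ge a\Rightarrow x_j\ge a+1$, for every $\tau$, every arc $ij$ of $D_\tau$ and all $\tau n\le a<(\tau+1)n$.

In a solution, at least $n-q$ petals are cut exactly twice. Their values $x_i$ lie in a common interval $[\tau n,(\tau+1)n)$ with $1\le\tau\le t$, and increase along the arcs of $D_\tau$. The corresponding vertices thus induce an acyclic subgraph of $D_\tau$.

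Conversely, take a feedback vertex set of $D_\tau$ of size at most $q$. In each of its petals, cut the two edges at $z$ and the edge $c^i_Nc^i_{N+1}$. For the other petals, choose the values $x_i\in[\tau n,(\tau+1)n)$ according to a topological order. This cuts all requests with at most $2n+q$ edges. ∎

## 5. Conclusion

Weighted Multicut In Trees has a polynomial kernel. Unless NP ⊆ coNP/poly, it is lost with a second budget, with costs shared along paths, or with cycles through a single vertex. We have not tried to optimize the bound $O(k^8)$, and it would be interesting to know whether weights force larger kernels than the unit case.

Lemma 6 needs only one table entry, selected by a unique witness. It may therefore apply to other problems which resist composition. Our two applications of it leave open whether Two-Budget Multicut in trees and Vertex Multicut in chordal graphs have kernels of quasi-polynomial size. Theorem 10 uses many cycles, so we also ask whether Theorem 5 extends to trees with a bounded number of additional edges.
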